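\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Computationally Pseudorandom Permutations from Random Reversible Circuits via Hardness of Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming that juntas are hard to learn in the worst case, we prove that $\wt O(n)$ independent random reversible gates of slowly growing width form a pseudorandom permutation against polynomial-size adversaries that see random input--output pairs. For $3$-bit gates, we show that every distinguisher, even an adaptive one, yields a $2^{O(n)}$-size algorithm that reconstructs unseen parts of the truth table of a shorter random circuit. These results give conditional forms of Gowers's pseudorandomness conjecture. Both come from showing that a part of the circuit that cannot be learned acts like noise.
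\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

We ask whether a short random reversible circuit looks like a uniformly random permutation to an efficient observer, even after the observer has seen enough data to determine the circuit. Gowers~\cite{Gow96,Gow13} conjectured that it does. His conjecture is a clean form of the principle behind block ciphers, that many simple random steps add up to a secure one.

\begin{definition}[Pseudorandom permutations]
A \emph{distinguisher} is a Boolean circuit that examines $q$ input--output pairs of a permutation $F$ of $\bits^n$ and outputs a bit. It is \emph{known-plaintext} if the inputs are independent and uniform, \emph{nonadaptive} if it chooses all inputs in advance, and \emph{adaptive} if it queries $F$ and $F^{-1}$ one point at a time. Its \emph{advantage} against a distribution $\mathcal P$ is the absolute difference between its acceptance probabilities for $F\sim\mathcal P$ and for uniform $F$. A sequence of distributions is a \emph{weak} (respectively \emph{strong}) \emph{pseudorandom permutation} if all polynomial-size known-plaintext (respectively adaptive) distinguishers have advantage $n^{-\omega(1)}$.
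\end{definition}

A random gate of width $w$ adds a random function of $w$ random wires to another random wire (Definition~\ref{def:gate}). Gates of width $2$ act on at most three bits. Most work on circuits built from such gates concerns approximate $k$-wise independence, a statistical substitute for pseudorandomness. After Gowers, Hoory et al.~\cite{HMMR05} and Brodsky and Hoory~\cite{BH08} reduced the number of gates needed. Gretta, He and Pelecanos~\cite{GHP25} reached $\wt O(nk\log(1/\eps))$ gates for error $\eps$ and $k\le 2^{n/50}$. Chen et al.~\cite{CHH24} obtained strong spectral gap bounds, and Gay et al.~\cite{GHKO25} treated lattice architectures.

This approach has a built-in limit. There are only $2^{O(T\log n)}$ circuits with $T$ gates of constant width, so statistical security ends after $O(T\log n/n)$ pairs. Hoory et al.\ conjectured that, for compositions of local permutations, $4$-wise independence already implies computational security. In its general form this was refuted by Dujmovic, Pelecanos and Tessaro~\cite{DPT25}.

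On the computational side, He and O'Donnell~\cite{HO24} build pseudorandom permutations from specially designed reversible circuits. Canetti et al.~\cite{CCMR24} take the pseudorandomness of random circuits as an assumption. Gowers's conjecture implies that one-way functions exist, so a proof must either use an assumption or separate $\mathsf P$ from $\mathsf{NP}$. The conjecture is open~\cite{DHP26}, and we know of no earlier result that derives any form of it, beyond the counting limit, from a standard assumption.

In this paper we derive such a form from the hardness of learning juntas. An $r$-junta is a Boolean function that depends on at most $r$ of its $n$ variables. The best known algorithms for learning all $r$-juntas from uniform examples take time $n^{\Theta(r)}$~\cite{MOS04,Val15}, and the use of this problem in cryptography goes back to Blum, Furst, Kearns and Lipton~\cite{BFKL93}. We assume only that the exponent is unbounded as $r$ grows (Assumption~\ref{ass:junta}). Our main theorem is proved in Section~\ref{sec:junta}.

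\begin{theorem}\label{thm:main}
Suppose that juntas are hard to learn.
\begin{enumerate}
\item For every $c$ there are constants $w$ and $A$ such that, for all large $n$, known-plaintext distinguishers of size $n^c$ have advantage at most $n^{-c}$ against a random circuit with $An\log n$ gates of width $w$.
\item If $w=w(n)\to\infty$ and $w\le\log\log n$, then a random circuit with $2^{2^w}n\log^2n$ gates of width $w$ is a weak pseudorandom permutation.
\end{enumerate}
\end{theorem}

For example, $n\log^3n$ gates of width $\lfloor\log\log\log n\rfloor$ withstand any polynomial number of known plaintexts. The order $n\log n$ in the first part is optimal. With $\frac12n\ln n$ gates, some wire is likely never to be modified, and $O(\log n)$ pairs reveal this.

The same method passes the counting limit for $3$-bit gates, the model of~\cite{GHP25}. Here we use the hardness of detecting a sparse parity from few examples (Assumption~\ref{ass:parity}).

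\begin{theorem}\label{thm:parity}
Suppose that sparse parities are hard to detect, and fix $\theta<1$. Against a random circuit with $n\log^2n$ gates of width $2$, all polynomial-size distinguishers that see $n^\theta$ known plaintexts have advantage $n^{-\omega(1)}$.
\end{theorem}

For $3$-bit gates with more data, or with chosen queries, we prove an unconditional reduction from reconstruction to distinguishing. The reduction has size $2^{O(n)}$, polynomial in the length of a truth table, as in the setting of natural proofs~\cite{RR97}. This is far less than the cost of enumerating circuits with $s\ge n^2$ gates.

\begin{theorem}\label{thm:recon}
There is a constant $c>0$ such that the following holds for all large $n$. Let $s\ge1$, let $1\le q,1/\eps,1/\delta\le2^{cn}$, and put $P=(qn/(\eps\delta))^3$. There is a threshold $T_0=O(n/\delta)\cdot(s+\wt O(n^2))$ with the following property. Suppose that a distinguisher $D$ of size $S$, examining $q$ pairs, has advantage at least $\eps$ against a random circuit with $T\ge T_0$ gates of width $2$. Let $C$ be a random circuit with $s$ gates of width $2$. Then a Boolean circuit of size $2^{O(n)}S$ does the following.
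\begin{enumerate}
\item[(a)] If $D$ is known-plaintext, it uses $O(P)$ uniform examples of $C$ and outputs a permutation that differs from $C$ on an expected fraction at most $\delta$ of the inputs.
\item[(b)] If $D$ is nonadaptive, it achieves the same error with $O(2^{0.59n}P)$ queries to $C$.
\item[(c)] If $D$ is adaptive, it takes the truth table of $C$ with each entry erased independently with probability $\rho=\Theta(\eps\delta/(q^2n))$, and fills in the erased entries with at most $\delta\rho2^n$ errors in expectation.
\end{enumerate}
\end{theorem}

A learner gives a distinguisher that uses one more example. Part (a) therefore shows that, against circuits of size $2^{O(n)}$ with polynomially many examples, random circuits of some polynomial size are weakly pseudorandom if and only if those of some polynomial size are hard to learn. Part (c) with $\delta=0.01$ reduces the strong form of Gowers's conjecture to the mild hardness of a search problem.

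\begin{corollary}
Let $s$ be a polynomial. Suppose that for every constant $a$, all large $n$ and all $\rho\ge n^{-a}$, no circuit of size $2^{an}$ restores the truth table of a random $s$-gate circuit of width $2$, erased at rate $\rho$, with at most $0.01\rho2^n$ errors in expectation. Then $\wt O(n(s+n^2))$ random gates of width $2$ form a strong pseudorandom permutation.
\end{corollary}

We do not obtain the full conjecture from a standard assumption. Theorem~\ref{thm:main} concerns known plaintexts and needs the width to grow with the security exponent. Theorem~\ref{thm:parity} limits the number of samples. The hardness needed to apply Theorem~\ref{thm:recon} concerns random circuits themselves.

\subsection{Proof overview}

It is natural to try to find a known pseudorandom permutation inside a long random circuit. The difficulty is that a prescribed subcircuit with $s$ gates has probability $2^{-\Omega(s)}$, so by the time it appears the circuit is longer than the cost of breaking it. A single gate of width $w$ avoids this difficulty. Its table takes any prescribed value with probability $2^{-2^w}$, which does not depend on $n$, while its \emph{wiring} supplies about $w\log n$ secret bits. The gate also leaves no intermediate values behind, so its input--output pairs are exactly labeled examples of a junta.

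We first show that worst-case hardness of learning gives a table whose junta has pseudorandom labels. A hybrid argument then replaces every gate with this table by a random bit flip, as in the analysis of Feistel networks with weak round functions~\cite{MOPS06}. The resulting circuit forgets its input, by an entropy argument of the kind used for noisy reversible computation by Aharonov et al.~\cite{ABIN96}.

For Theorem~\ref{thm:recon} we cut the circuit into blocks of $s$ gates separated by pairwise independent segments. We replace one answer at a time, following Yao~\cite{Yao82} and the next-block pseudoentropy of Haitner, Reingold and Vadhan~\cite{HRV10}. If the blocks are perturbed in \emph{any} way on a $\delta$ fraction of their inputs, that answer becomes uniform, so the distinguisher detects every such perturbation. The minimax theorem, used as in the hardcore lemma~\cite{Imp95,VZ12}, gives one score that detects them all. We take the perturbations to be doubly stochastic. This ensures that noise accumulates, and it makes the learner a maximum-weight matching algorithm. Earlier amplification theorems for cascades~\cite{MT09,Tes11} start from components that are already somewhat pseudorandom, whereas ours need only be hard to reconstruct.

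With chosen queries the learner must evaluate the score at every point while querying few. Carmosino et al.~\cite{CIKK16} achieve this for worst-case circuit classes by composing the target with the Nisan--Wigderson generator~\cite{NW94}. We cannot do that, because our distinguisher works only on typical circuits. We show that random gates already have a suitable design property. One query can be steered to any point, without changing the distribution of the circuit, while each other query very likely stays in a list of $2^{0.59n}$ points.

\section{Preliminaries}

\paragraph{Notation.} We write $N=2^n$, take logarithms to base $2$, and assume throughout that $n$ is large. Boolean circuits may be randomized. We omit roundings of circuit lengths and exponentially small sampling errors. A permutation $C$ is identified with the matrix that has a $1$ in each position $(y,C(y))$. For $N\times N$ matrices we put $\ip aK=\sum_{y,z}a(y,z)K(y,z)$. For doubly stochastic $K$ we put
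\[
\dist(C,K)=\frac1N\sum_y\bigl(1-K(y,C(y))\bigr).
\]

\begin{definition}[Random circuits]\label{def:gate}
A \emph{random gate of width $w$} has a uniform \emph{target} $i\in[n]$, independent uniform \emph{controls} $j_1,\dots,j_w\in[n]\setminus\{i\}$, and a uniform \emph{table} $g:\bits^w\to\bits$. It replaces $x_i$ by $x_i\oplus g(x_{j_1},\dots,x_{j_w})$. A \emph{random circuit} is a composition of independent random gates.
\end{definition}

Gates are involutions, so a random circuit and its inverse have the same law. Replacing the answers of a uniform permutation by independent uniform strings changes a distinguisher's view by at most $q^2/N$ in total variation. This holds for known plaintexts, and for any distinguisher that never asks for a pair it already knows.

\subsection{Juntas and sparse parities}

\begin{assumption}[Juntas are hard to learn]\label{ass:junta}
For every $c$ there is $r$ such that, for all large $n$, no circuit of size $n^c$ finds the relevant variables of every $r$-junta $f:\bits^n\to\bits$, with probability at least $2/3$, from uniform examples $(x,f(x))$.
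\end{assumption}

Once the relevant variables are known, the function can be read off from a few more examples. Thus the assumption follows from hardness of exact learning.

\begin{definition}[Hard predicates]\label{def:hard}
Let $h:\bits^r\to\bits$ have mean $p\in(0,1)$. We call $h$ \emph{$(S,q,\eps)$-hard on $n$ variables} if circuits of size $S$ have advantage at most $\eps$ in distinguishing
\[
\bigl(\xi_t,\,h(\xi_t|_J)\bigr)_{t\le q}\qquad\text{from}\qquad(\xi_t,\,e_t)_{t\le q}.
\]
Here the $\xi_t$ are uniform in $\bits^n$, $J$ is a uniform ordered $r$-tuple of distinct indices, the $e_t$ are Bernoulli$(p)$, and all of these are independent.
\end{definition}

\begin{assumption}[Sparse parities are hard to detect]\label{ass:parity}
For every $\theta<1$ and $c$ there is $k$ such that the parity of $k$ bits is $(n^c,n^\theta,n^{-c})$-hard on $n$ variables for all large $n$.
\end{assumption}

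This is the decision form of the attribute-efficient parity learning problem (see~\cite{KS06}), also known as planted $k$-XOR. It is used only for Theorem~\ref{thm:parity}.

\subsection{Entropy and pairwise independence}

For a distribution $\mu$ on $\bits^n$, let $\Delta(\mu)=n-H(\mu)$, where $H$ is Shannon entropy. The function $\Delta$ is convex and is preserved by permutations. Let $R_I\mu$ be the result of replacing the coordinates in $I\subseteq[n]$ by fresh uniform bits.

\begin{lemma}[Shearer's inequality]\label{lem:shearer}
If $I$ is random and $\Pr[i\in I]\ge\beta$ for every $i$, then $\E\Delta(R_I\mu)\le(1-\beta)\Delta(\mu)$.
\end{lemma}
\begin{proof}
Let $X\sim\mu$ and $d_i=1-H(X_i\mid X_1,\dots,X_{i-1})\ge0$, so that $\Delta(\mu)=\sum_id_i$. The chain rule and the fact that conditioning reduces entropy give $\Delta(R_I\mu)\le\sum_{i\notin I}d_i$. Now take expectations.
\end{proof}

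We use Pinsker's inequality in the following form. Suppose that, given some side information, $q$ strings are independent with laws $\mu_t$ satisfying $\E\Delta(\mu_t)\le\eta$. Then replacing them by uniform strings changes the joint law by at most $\sqrt{q\eta}$ in total variation.

The only result we import about random circuits is the case $k=2$ of the main theorem of~\cite{GHP25}.

\begin{theorem}[\cite{GHP25}]\label{thm:pairwise}
There is $R=\wt O(n^2)$ such that, for a random circuit $G$ with $R$ gates of width $2$ and all $x\ne x'$, the pair $(G(x),G(x'))$ is within total variation distance $N^{-2}$ of a uniform pair of distinct strings.
\end{theorem}

Adding gates preserves this property, so we may assume $R\ge2n^2$.

\section{The noisy circuits}

Our proofs compare a random circuit with one of two noisy versions of it. In the first, the noise replaces individual gates.

\begin{definition}[Circuit with noisy gates]
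Fix a nonconstant $h:\bits^r\to\bits$ with mean $p$, where $r\le w$. A gate is \emph{special} if its first $r$ controls are distinct and its table is $h$ applied to the first $r$ arguments. The \emph{circuit with noisy gates} replaces each special gate by the addition of a Bernoulli$(p)$ bit to its target. These bits are independent across gates and across evaluations.
\end{definition}

In the second, the noise acts on whole blocks and may be arbitrary.

\begin{definition}[Perturbations]
Let $C$ be a random circuit with $s$ gates of width $2$. A \emph{$\delta$-perturbation} assigns a doubly stochastic matrix $K_C$ to each value of $C$, in such a way that $\E\dist(C,K_C)\ge\delta$. We write $L_C=(C+K_C)/2$.
\end{definition}

\begin{definition}[Circuit with noisy blocks]\label{def:blocks}
Let $m=\lceil12n/\delta\rceil$ and $T_0=m(s+2R)$. Cut a random circuit with $T\ge T_0$ gates of width $2$ as
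\[
F=G_{m+1}\circ C_m\circ G_m\circ\cdots\circ C_1\circ G_1 .
\]
Each \emph{block} $C_b$ has $s$ gates, each \emph{segment} $G_b$ with $b\le m$ has $2R$ gates, and $G_{m+1}$ contains the remaining gates. Given a $\delta$-perturbation, the \emph{circuit with noisy blocks} replaces each $C_b$ by one step of the Markov chain $L_{C_b}$.
\end{definition}

We can now state the reduction behind Theorem~\ref{thm:main}. The two lemmas it uses are proved in the next section.

\begin{theorem}\label{thm:reduction}
Let $r\le w$ and $r^2<n$, and let $h:\bits^r\to\bits$ be $(S,q,\eps)$-hard on $n-1$ variables. Put $\beta=2^{-2^w-r}$. Against a random circuit with $T$ gates of width $w$, a known-plaintext distinguisher of size $S-O(q(n+2^wT))$ that sees $q$ pairs has advantage at most
\[
T\eps+\sqrt{qn\,e^{-\beta T/n}}+q^2/N .
\]
\end{theorem}
\begin{proof}
Compare the views of the distinguisher along the chain
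\[
\text{random circuit}
\underset{\text{Lemma~\ref{lem:hybrid}}}{\approx}
\text{noisy gates}
\underset{\text{Lemma~\ref{lem:forget}}}{\approx}
\text{independent answers}
\approx\text{uniform permutation}.
\]
The three steps contribute the three terms.
\end{proof}

\section{The Pseudorandomness of Circuits with Noisy Gates}\label{sec:junta}

We begin with the two steps of Theorem~\ref{thm:reduction}, under its hypotheses.

\begin{lemma}\label{lem:hybrid}
The acceptance probabilities on the random circuit and on the circuit with noisy gates differ by at most $T\eps$.
\end{lemma}
\begin{proof}
In the $t$-th hybrid, the first $t$ gates are exact and the special gates among the rest are noisy. Hybrids $t$ and $t-1$ differ only when gate $t$ is special. Condition on this event, on the target of gate $t$, and on all other gates. The first $r$ controls of gate $t$ are then a uniform tuple of distinct wires among the $n-1$ other wires. Since the earlier gates form a permutation, the $q$ states entering gate $t$ are independent and uniform.

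Given a challenge from Definition~\ref{def:hard}, extend each example by a uniform target bit, and regard the result as a state entering gate $t$. Run the earlier gates backwards to obtain the plaintext. Add the label to the target bit and run the later gates, with their noise, to obtain the ciphertext. The two challenge distributions produce exactly the two hybrids. After fixing the auxiliary randomness, this simulation has size $O(q(n+2^wT))$. Consecutive hybrids therefore differ by at most $\eps$.
\end{proof}

\begin{lemma}\label{lem:forget}
The $q$ pairs produced by the circuit with noisy gates are within total variation distance $\sqrt{qn\,e^{-\beta T/n}}$ of $q$ independent uniform pairs.
\end{lemma}
\begin{proof}
Fix an input, and let $\mu_t$ be the law of the state after $t$ gates, given the gates. A gate is special with probability at least $\frac12\cdot2^{-2^w}$, independently of its target. A Bernoulli$(p)$ bit is a mixture of a constant bit and a uniform bit, in which the uniform bit has weight $2\min(p,1-p)\ge2^{1-r}$. By convexity and Lemma~\ref{lem:shearer},
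\[
\E\Delta(\mu_t)\le(1-\beta/n)\,\E\Delta(\mu_{t-1}).
\]
Hence $\E\Delta(\mu_T)\le ne^{-\beta T/n}$. The outputs are independent given the gates and the inputs, so Pinsker's inequality applies.
\end{proof}

It remains to obtain a hard predicate from the worst-case assumption. We find relevant variables one at a time, as is usual for juntas~\cite{MOS04}. The predicate may depend on $n$. This is harmless because all tables are equally likely.

\begin{lemma}\label{lem:predicate}
Under Assumption~\ref{ass:junta}, for every $c\ge1$ there is $r$ such that, for all large $n$, some nonconstant $h:\bits^r\to\bits$ is $(n^c,n^c,n^{-c})$-hard on $n$ variables.
\end{lemma}
\begin{proof}
Take $r$ from Assumption~\ref{ass:junta} for the exponent $3c+6$, and put $\eps=n^{-c}$. Suppose that, for some large $n$, every nonconstant $h$ has a distinguisher $D_h$ of size $n^c$ and advantage greater than $\eps$. We find the relevant variables of an arbitrary $r$-junta $f$.

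Maintain a set $V$ of variables known to be relevant, initially empty. For $a\in\bits^V$, let $f_a$ be the restriction of $f$ to $x|_V=a$, regarded as a function of all $n$ variables. We obtain uniform examples of $f_a$ by keeping the examples with $x|_V=a$ and overwriting their coordinates in $V$ with fresh bits.

For each $a$, each nonconstant $h$ and each $0\le t\le n$, let $\alpha_t$ be the acceptance probability in the following trial. Draw $n^c$ examples of $f_a$. Overwrite the first $t$ coordinates of each with fresh bits, keeping the labels. Apply one uniformly random permutation of the coordinates to all the examples, and run $D_h$. Estimate every $\alpha_t$ to within $\eps/(8n)$. If the estimates for $t-1$ and $t$ differ by more than $\eps/(2n)$ for some choice of $a,h,t$, add $t$ to $V$ and repeat. Otherwise output $V$.

Assume that all estimates are accurate. If $f_a$ does not depend on variable $t$, then $\alpha_t=\alpha_{t-1}$. So every added variable is new and relevant. If $V$ misses a relevant variable, then some $f_a$ is nonconstant. It has the form $h(x|_J)$ for a nonconstant $h$ and an $r$-tuple $J$ of distinct indices. For this $a$ and $h$, the trials with $t=0$ and $t=n$ produce the two distributions of Definition~\ref{def:hard}. Hence $|\alpha_0-\alpha_n|>\eps$, some consecutive gap exceeds $\eps/n$, and a variable is added.

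The procedure is therefore correct after at most $r+1$ rounds. It makes $O_r(n)$ estimates. Using $O_r(n^{2c+2}\log n)$ trials for each makes all of them accurate with probability $1-o(1)$. A trial has size $\wt O_r(n^{c+2})$. The total size is below $n^{3c+6}$, which contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a distinguisher of size $n^c$, where $c\ge1$. It reads $q\le n^c$ pairs. Apply Lemma~\ref{lem:predicate} with exponent $c+3$ and $n-1$ variables to obtain $r$ and $h$.

For the first part, take $w=r$ and $A=(3c+3)2^{2^r+r}$. For the second, we have $w\ge r$ for large $n$. In both cases $T\le n^2\log^2n$ and $2^w\le\log n$ for large $n$. So the size condition of Theorem~\ref{thm:reduction} holds, and its first term is $o(n^{-c})$. The quantity $\beta T/n$ equals $(3c+3)\log n$ in the first case and $2^{-r}\log^2n$ in the second, so the second term is $o(n^{-c})$ as well. In the second part $c$ is arbitrary, so the advantage is $n^{-\omega(1)}$.
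\end{proof}

\subsection{From One Wide Gate to Several Width-2 Gates}

With width $2$, we use $k$ gates on a common target in place of one special gate.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Consider a distinguisher of size $n^c$, and put $\ell=\lfloor n/4\rfloor$ and $T=n\log^2n$. Choose $\theta'\in(\theta,1)$. Let $k$ be given by Assumption~\ref{ass:parity} for $\theta'$ and $c+3$, which we apply on $\ell$ variables. Note that $\ell^{\theta'}\ge n^\theta$.

Divide the circuit into windows of $\ell$ gates, leaving fewer than $\ell$ gates at the end. In each window, let $W$ consist of the $\ell$ lowest-numbered wires that are not the target of any of its gates. Call a wire $i$ \emph{marked} in the window if the following hold.
\begin{itemize}
\item Exactly $k$ gates have target $i$, and no gate has $i$ as a control.
\item These $k$ gates have table $g(a,b)=a$, and their first controls are distinct members of $W$.
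\end{itemize}
The probability that exactly $k$ gates have target $i$ tends to $e^{-1/4}4^{-k}/k!$. Given any such choice of targets, the remaining conditions hold with probability at least $\frac12\,16^{-k}((\ell-k)/n)^k$. So each wire is marked with probability at least a constant $\beta_k>0$.

The wires of $W$ do not change during the window, and marked wires are never read. The window therefore acts by first adding to each marked wire a parity of $k$ wires of $W$, and then applying its other gates. Moreover, moving first controls within $W$ does not affect whether any other wire is marked. Thus, conditional on $i$ being marked and on all other data, its $k$ first controls form a uniform tuple of distinct members of $W$.

Replace these parities by fresh uniform bits, one wire at a time, working from the last window to the first. Each step is simulated as in Lemma~\ref{lem:hybrid}. We place the challenge examples on $W$, fill the other wires with uniform bits, and run the earlier windows backwards. There are at most $5T$ steps, each changing the acceptance probability by at most $\ell^{-c-3}$, for a total of $o(n^{-c})$.

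After all replacements, each window applies $R_I$, where $I$ is its marked set, followed by a permutation. The windows are independent. By Lemma~\ref{lem:shearer}, the law $\mu$ of an output, given the gates and the input, satisfies
\[
\E\Delta(\mu)\le n(1-\beta_k)^{\lfloor T/\ell\rfloor}=n^{-\omega(1)}.
\]
Pinsker's inequality completes the proof, since $c$ was arbitrary.
\end{proof}

\section{The Score Matrix of a Distinguisher}

From now on we work under the hypotheses of Theorem~\ref{thm:recon}, with the constant $c$ sufficiently small and the notation of Definition~\ref{def:blocks}. The goal of this section is to construct one score that separates a random block from all of its perturbations. We first show that noisy blocks erase the input.

\begin{lemma}\label{lem:blocks}
Fix a $\delta$-perturbation, and let $M$ be the transition matrix of the circuit with noisy blocks. Then
\[
\E\,\max_u\ \sum_z\bigl|M(u,z)-1/N\bigr|\le1/N .
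\]
\end{lemma}
\begin{proof}
Let $L=L_C$ and $\kappa=\frac1N\sum_{y,z}L(y,z)^2$. If $d=1-K_C(y,C(y))$, then the squares of the entries in row $y$ of $L$ sum to at most $(1-d/2)^2+d^2/4\le1-d/2$. Hence $\E\kappa\le1-\delta/2$.

Let $v$ be a row vector whose entries sum to zero. For a permutation $G$,
\[
\|vGL\|_2^2=\sum_{x,x'}v_xv_{x'}\,(LL^{\mathsf T})(G(x),G(x')).
\]
The entries of $LL^{\mathsf T}$ lie in $[0,1]$, and its diagonal has average $\kappa$. Also $\sum_{x\ne x'}v_xv_{x'}=-\|v\|_2^2\le0$. For uniform $G$, the expectation of the displayed sum is therefore at most $\kappa\|v\|_2^2$. By Theorem~\ref{thm:pairwise}, taking $G$ to be a segment instead adds at most $N^{-2}\|v\|_1^2\le\|v\|_2^2/N$.

So a segment followed by a noisy block multiplies the expected squared norm by at most $1-\delta/4$. It also keeps the sum of the entries zero. Apply this $m$ times to the point mass at $u$ minus the uniform distribution. Since $L$ is doubly stochastic, it fixes the uniform distribution. Summing over $u$ gives
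\[
\E\sum_{u,z}\bigl(M(u,z)-1/N\bigr)^2\le Ne^{-\delta m/4}\le N^{-3}.
\]
The Cauchy--Schwarz inequality gives the lemma.
\end{proof}

\paragraph{Choosing a query.} We may assume that $D$ accepts the random circuit more often than the uniform permutation. If $D$ chooses its queries, we may also assume that it is deterministic and never asks for a pair it already knows. These changes are within the allowed size.

Let $H_j$ be the acceptance probability when the first $j$ answers come from $F$ and the remaining answers are independent and uniform. Then $H_q-H_0\ge\eps-q^2/N\ge\eps/2$, so $H_j-H_{j-1}\ge\eps/(2q)$ for some $j$.

Split this difference according to whether query $j$ is to $F$ or to $F^{-1}$. One part is at least half of the total. Since $F$ and $F^{-1}$ have the same law, we may take it to be the forward part. Modify $D$ to reject whenever query $j$ is an inverse query. We then have
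\begin{equation}\label{eq:gap}
H_j-H_{j-1}\ge\frac{\eps}{4q}.
\end{equation}
Fix this $j$, and put $\gamma=\eps/(4qm)$.

\begin{definition}[Contexts, runs and scores]\label{def:score}
A \emph{context} consists of an index $b\in[m]$, a permutation $C_{b'}$ for each $b'\ne b$, and a second permutation $C'_{b'}$ for each $b'>b$.

Given a context and a permutation $C$, a \emph{run} puts $C_b=C$ and samples fresh segments $G_1,\dots,G_{m+1}$, which determines $F$. It also samples uniform answers for the queries after the $j$-th, and the plaintexts if $D$ is known-plaintext. It answers the first $j-1$ queries using $F$. For $t\le j$, let $y_t$ be the state entering block $b$ in the input--output pair of $F$ requested by query $t$.

For $z\in\bits^n$, let $\psi(z)\in\bits$ be the output of $D$ when answer $j$ is obtained by sending $z$ through the part of the circuit after block $b$, with each $C_{b'}$ replaced by $C'_{b'}$. The \emph{score} of a distribution on contexts is the matrix
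\[
a_C(y,z)=\E\bigl[\one\{y_j=y\}\,\psi(z)\bigr],
\]
where the expectation is over the context and the run, with $C$ fixed.
\end{definition}

The function $\psi$ depends on $C$ only through the entries at $y_1,\dots,y_{j-1}$. So does $y_j$ when query $j$ is a forward query, and otherwise $\psi$ is identically zero.

\begin{lemma}\label{lem:score}
There is a distribution on contexts whose score satisfies
\[
\E_C\,\ip{a_C}{C-K_C}\ge\gamma\qquad\text{for every $\delta$-perturbation }K .
\]
\end{lemma}
\begin{proof}
First fix $K$. For $0\le b\le m$, let $E_b$ be the acceptance probability in the following experiment. The first $j-1$ answers come from $F$, and the answers after the $j$-th are uniform. Answer $j$ is computed with blocks $1,\dots,b$ exact and blocks $b+1,\dots,m$ noisy.

We have $E_m=H_j$. Lemma~\ref{lem:blocks} gives $|E_0-H_{j-1}|\le1/N$. The maximum over $u$ in that lemma allows query $j$ to depend on $F$. By~\eqref{eq:gap}, some $b$ satisfies
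\[
E_b-E_{b-1}\ge\frac1m\Bigl(\frac{\eps}{4q}-\frac1N\Bigr)\ge\frac\gamma2 .
\]
By Birkhoff's theorem, each $L_{C_{b'}}$ is a mixture of permutations. For $b'>b$, draw $C'_{b'}$ from this mixture. Together with $b$ and the other blocks, this gives a random context that is independent of $C=C_b$ and of the segments. Its score satisfies
\[
E_b-E_{b-1}=\E\ip{a_C}{C-L_C}=\tfrac12\E\ip{a_C}{C-K_C}.
\]
Hence for each $K$ some single context has payoff $\E\ip{a_C}{C-K_C}\ge\gamma$.

There are finitely many contexts. The $\delta$-perturbations form a nonempty compact convex set, and the payoff is affine in $K$. The minimax theorem gives a distribution on contexts that works for every $K$.
\end{proof}

\section{Reconstruction via Maximum-Weight Matchings}

Fix the score from Lemma~\ref{lem:score}. Each of our algorithms estimates it and outputs a permutation of maximum estimated score, which takes size $2^{O(n)}$ by bipartite matching.

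The algorithms sample contexts from a distribution that need not be efficiently samplable. Their guarantees are averages over $C$, however, so all their internal random choices can be fixed in advance. A context is stored as a list of tables of total size $2^{O(n)}$.

\begin{lemma}\label{lem:matching}
Suppose that a procedure uses $Q$ examples or queries of $C$ and produces a random matrix with entries in $[0,1]$ whose mean, given $C$, is $N\wt a_C$. Suppose also that
\[
\wt a_C\le a_C\ \text{ entrywise}\qquad\text{and}\qquad\E\ip{a_C-\wt a_C}{C}\le\gamma/4 .
\]
Then $O(Qn/\gamma^2)$ examples or queries suffice to compute a permutation $\wh C$ with $\E\dist(C,\wh C)<\delta$.
\end{lemma}
\begin{proof}
Let $N\wh a$ be the average of $O(n/\gamma^2)$ independent outputs of the procedure. By Hoeffding's inequality and a union bound over the entries, we can ensure $\E\max_{y,z}N|\wh a(y,z)-\wt a_C(y,z)|\le\gamma/4$. Let $\wh C$ maximize $\ip{\wh a}{\cdot}$ over permutations. Since $\ip{\wh a}{C-\wh C}\le0$ and $a_C\ge\wt a_C$,
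\[
\E\ip{a_C}{C-\wh C}\le\E\ip{a_C-\wt a_C}{C}+\E\ip{\wt a_C-\wh a}{C-\wh C}\le\frac\gamma4+\frac\gamma2<\gamma .
\]
By Lemma~\ref{lem:score}, the doubly stochastic matrices $K_C=\E[\wh C\mid C]$ do not form a $\delta$-perturbation. This says that $\E\dist(C,\wh C)<\delta$.
\end{proof}

\subsection{Steering One Query}

Suppose that $D$ is nonadaptive. In a run, write the segment before block $b$ as $G_b=G\circ G'$, where $G$ and $G'$ have $R$ gates each. Let $v_1,\dots,v_j$ be the states of the first $j$ queries on entering $G$. They do not depend on $C$ or $G$. By Theorem~\ref{thm:pairwise} applied to $G'$, each pair $(v_t,v_j)$ with $t<j$ is $N^{-2}$-close to a uniform pair of distinct strings.

Let $\Omega$ be the event that every wire is a target in $G$. Then $\Pr[\Omega^c]\le ne^{-2n}$. On $\Omega$, call the last gate with target $i$ the \emph{final gate} of wire $i$.

For $y\in\bits^n$, define $G^y$ by running $v_j$ through the gates in order. At the final gate of wire $i$, overwrite the one table entry being read so that wire $i$ takes the value $y_i$. Continue from the resulting state. By construction $G^y(v_j)=y$.

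For $t<j$, let $\Lambda_t$ be the set of outputs obtained by running $v_t$ through the original circuit $G$ and additionally flipping the target bit at no more than $0.14n$ of the final gates. This set does not depend on $y$. The binary entropy of $0.14$ is less than $0.59$, so $|\Lambda_t|\le2^{0.59n}$.

\begin{claim}\label{cl:steer}
Condition on a sequence of targets in $\Omega$, and let $Y$ be an independent uniform string. Then $G^Y$ has the same law as $G$ and is independent of the rest of the run. Moreover, for each $t<j$,
\[
\Pr\bigl[G^Y(v_t)\notin\Lambda_t\bigr]\le2^{-c_0n},
\]
where $c_0>0$ is an absolute constant.
\end{claim}
\begin{proof}
Expose the gates in order, revealing $Y_i$ at the final gate of wire $i$. Which entry is overwritten is determined by the past and by the controls. Its new value is $Y_i$ plus the current value of wire $i$, which is a fresh uniform bit. The other entries are unchanged. Thus each modified table is uniform given the past and the controls, which proves the first statement.

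Now follow $v_t$ and $v_j$ through $G^Y$. Say that $v_t$ \emph{deviates} at a final gate if it reads an entry whose value was changed. If it deviates at most $0.14n$ times, then $G^Y(v_t)\in\Lambda_t$.

By the first statement, the two states before any given final gate are $N^{-2}$-close to a uniform distinct pair. By Hoeffding's inequality and a union bound, their Hamming distance is at least $0.49n$ before all $n$ final gates, except with probability $2^{-\Omega(n)}$.

Suppose that the distance is at least $0.49n$ before some final gate. Its controls are fresh, so the two states read the same entry with conditional probability at most $(0.51n/(n-1))^2\le0.27$. Independently, overwriting changes the entry with probability $1/2$. The number of deviations at such gates is therefore stochastically dominated by a $\mathrm{Binomial}(n,0.135)$ variable. It exceeds $0.14n$ with probability $2^{-\Omega(n)}$.
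\end{proof}

\subsection{The Three Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Note that $qn/\gamma^2=O(P)$.

\medskip\noindent\emph{(a) Known plaintexts.}
Sample a context and the segments, and let $B$ be the part of $F$ before block $b$. In a run, $y_1,\dots,y_j$ are independent uniform strings that are independent of $B$. Take $j-1$ examples $(y_t,C(y_t))$, and use $B^{-1}(y_t)$ as the first $j-1$ plaintexts. For every $y$ and $z$, compute $\psi(z)$ with the $j$-th plaintext set to $B^{-1}(y)$. The resulting matrix has mean $Na_C$. Apply Lemma~\ref{lem:matching} with $Q=q$ and $\wt a_C=a_C$.

\medskip\noindent\emph{(b) Nonadaptive queries.}
Sample a context and the randomness of a run. If $\Omega$ fails, output the zero matrix. Otherwise query $C$ on $\Lambda_1\cup\dots\cup\Lambda_{j-1}$.

Call $y$ \emph{good} if $G^y(v_t)\in\Lambda_t$ for all $t<j$. Let $\psi_y$ be the function $\psi$ of the run in which $G$ is replaced by $G^y$. For good $y$, the queried entries suffice to compute $\psi_y$. Output the matrix with entries $\one\{y\text{ good}\}\psi_y(z)$, and denote the mean of this procedure by $N\wt a_C$.

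By Claim~\ref{cl:steer}, on $\Omega$ the run with $G^Y$ has the law of an ordinary run, and in it $y_j=Y$. Hence
\[
a_C(y,z)=\E\bigl[\one_{\Omega^c}\one\{y_j=y\}\psi(z)\bigr]+\frac1N\E\bigl[\one_\Omega\,\psi_y(z)\bigr].
\]
It follows that $\wt a_C\le a_C$ and
\[
\ip{a_C-\wt a_C}{C}\le\Pr[\Omega^c]+\Pr[\Omega\text{ holds and }Y\text{ is not good}]\le ne^{-2n}+q2^{-c_0n}.
\]
The right side is at most $\gamma/4$ when $c$ is small enough. Apply Lemma~\ref{lem:matching} with $Q=q2^{0.59n}$.

\medskip\noindent\emph{(c) Adaptive queries.}
Put $\rho=\gamma/(4q)$, and let $Z$ be the set of inputs whose entries are erased. Simulate a run using the visible entries, and output the matrix $\one\{y_j=y\}\psi(z)$. If one of the first $j-1$ queries needs an erased entry, in either direction, output zero instead. Let $\wt a$ be the mean of this matrix given $C$ and $Z$. Then $\wt a\le a_C$ entrywise.

Averaging $2^{O(n)}$ simulations gives an estimate $\wh a$ with $\E\max_{y,z}|\wh a(y,z)-\wt a(y,z)|\le\rho\gamma/(4N)$. Let $\wh C$ maximize $\ip{\wh a}{\cdot}$ among the permutations that agree with $C$ outside $Z$. Since $C$ is one of these permutations,
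\[
\E\ip{\wt a}{C-\wh C}\le\rho\gamma/2 .
\]
In a run with access to all of $C$, the points $y_1,\dots,y_j$ are distinct and independent of $Z$. As $C$ and $\wh C$ agree outside $Z$, we get
\begin{align*}
\E\ip{a_C-\wt a}{C-\wh C}
&\le\E\sum_{y\in Z}(a_C-\wt a)(y,C(y))\\
&\le\Pr[y_j\in Z\text{ and }y_t\in Z\text{ for some }t<j]\le q\rho^2=\rho\gamma/4 .
\end{align*}
Adding the two bounds gives $\E\ip{a_C}{C-\wh C}<\rho\gamma$.

Now define
\[
K_C=C+\frac1\rho\bigl(\E[\wh C\mid C]-C\bigr).
\]
Its rows and columns sum to one. Its entries are nonnegative, because $\Pr[\wh C(y)\ne C(y)\mid C]\le\rho$ for every $y$. We have just shown that $\E\ip{a_C}{C-K_C}<\gamma$, so by Lemma~\ref{lem:score} this is not a $\delta$-perturbation. Therefore
\[
\E\dist(C,\wh C)=\rho\,\E\dist(C,K_C)<\delta\rho,
\]
which is the required bound on the number of errors.

\medskip
Each of the three algorithms evaluates $D$ at most $2^{O(n)}$ times and performs $2^{O(n)}$ other operations. Each therefore has size $2^{O(n)}S$.
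\end{proof}

\end{document}
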